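# Ford circles of instability in populations of sparsely connected pulse-coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract** – We determine the stability of the asynchronous state in the population model of Rothkegel and Lehnertz for excitatory oscillators with phase response $a\phi+b$. The slope $a$ is small, while the jump size $b$ and the mean degree are arbitrary within the range where this state exists. We prove that the growth rate of perturbations is given, up to $O(a^{3/2})$, by the minimum of an explicit binary quadratic form over the integers. The unstable region therefore consists of rescaled Ford circles, one at each rational $b$. For all sufficiently small $b$ and $a\to0^+$, the state is unstable if $b$ is rational and stable if $b$ is noble, and for almost every $b$ it undergoes infinitely many supercritical Andronov-Hopf bifurcations.

---

Whether a large population of pulse-coupled oscillators fires asynchronously depends on its phase response curve (PRC) and on its connectivity. For all-to-all coupling and monotone PRCs the answer is well understood: under mild additional assumptions, increasing PRCs synchronize the population and decreasing ones desynchronize it [1–3]. Less is known if each oscillator receives a finite number of excitations of finite size. For externally driven neurons, instabilities of the stationary density have been studied by linearization [4], and global stability has been proved for weak connectivity [5]. In inhibitory networks, discrete pulses are known to alter the onset of oscillations [6]. Andronov-Hopf bifurcations (AHBs) have been established rigorously for a mean-field model with stochastic firing [7]. For sparsely connected oscillators, Rothkegel and Lehnertz [8] introduced a population model and characterized its stationary solutions. For the PRC $a\phi+b$ they computed a locus of supercritical AHB points numerically. They also argued that perturbations decay if $a$ is small and $b$ is sizeable, because random excitations broaden them.

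In this Letter, we solve the stability problem of that model for excitatory coupling and small $a$. We prove that an AHB locus emanates from the origin of the parameter plane, that it is supercritical there, and that it satisfies $a\sim2\pi^2b^2$. We then show that it is only the first of infinitely many such loci. Below it, where asynchrony was expected, lies a tongue of instability at every rational $b$. Sensitivity to arithmetic is known for difference equations and neutral delay equations [9,10], but to our knowledge it has not been described for these populations. We state the results first and give the proofs at the end.

In the model of [8], phases $\phi\in[0,1)$ grow at unit speed. An oscillator that reaches 1 fires, restarts at 0, and excites on average $m$ randomly chosen oscillators. An excitation maps $\phi$ to $\min\{g\phi+b,1\}$, where $g=1+a$. We assume $0<b<1$ and $a>-b$, so that all excitations advance the phase. The phase density $\rho$, taken to vanish at negative phases, and the excitation rate $\lambda(t)$ obey

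$$\partial_t\rho+\partial_\phi\rho=\lambda\left[g^{-1}\rho\big((\phi-b)/g,t\big)-\rho(\phi,t)\right],\tag{1}$$

$$\rho(0,t)=\frac{\lambda}{m}=\rho(1,t)+\lambda\int_{(1-b)/g}^1\rho\,d\phi,\qquad\int_0^1\rho\,d\phi=1.\tag{2}$$

We eliminate $\rho$ by sorting oscillators according to their last firing time, as in the integral equation approach to spiking neurons [11]. Suppose that an oscillator fired at time $t-s$ and was then excited at the times $t-su_j$, with $u\in U_n:=\{0<u_1<\dots<u_n<1\}$. Its phase at time $t$ is $1-L_n+sD$, where

$$L_n=1-b\sum_{j=1}^{n}g^{j-1},\qquad D=1+a\sum_{j=1}^ng^{j-1}(1-u_j).\tag{3}$$

It has not fired again precisely if $s<A:=L_n/D$. Only the finite set $\mathcal N=\{n\ge0:L_n>0\}$ contributes, and $A\le1$. After one time unit, the density is thus determined by the values of $\lambda$ on $[t-1,t]$, and $m\int\rho\,d\phi$ equals

$$\mathcal M[\lambda](t)=\sum_{n\in\mathcal N}\int_{U_n}du\int_0^Ads\,H_n(s,u),\tag{4}$$

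$$H_n(s,u)=\lambda(t-s)\,e^{-I(s)}\prod_{j=1}^n s\lambda(t-su_j),\qquad I(s)=\int_{t-s}^t\lambda.\tag{5}$$

For any rate $\lambda$, the density built in this way solves (1) with $\rho(0,t)=\lambda/m$. Consequently,

$$\partial_t\mathcal M=\lambda-m\rho(1,t)-\lambda\,m\int_{(1-b)/g}^1\rho\,d\phi,\tag{6}$$

and the model reduces to the scalar equation $\mathcal M[\lambda]=m$.

Let $F_n(x)=\int_0^xy^ne^{-y}dy/n!$. For constant $\lambda$, the inner integral in (4) is $n!F_n(\lambda A)$, so $\mathcal M$ increases strictly from 0 to $|\mathcal N|$. As in [8], there is a unique stationary rate $\bar\lambda>0$ if $m<|\mathcal N|$ and none otherwise.

Let $E$ denote the expectation over pairs $(n,u)$ with the probability weight $C^{-1}(\bar\lambda A)^ne^{-\bar\lambda A}D^{-1}du$, where $C$ normalizes. Define

$$\Psi(z)=1+aE\sum_{j=1}^ng^{j-1}e^{-zAu_j}-E\,g^ne^{-zA}.\tag{7}$$

The function $\chi(z)=\Psi(z)/z$ is entire. We write $\alpha$ for the supremum of the real parts of its zeros.

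We measure perturbations by the supremum of $|\lambda-\bar\lambda|$ over the last time unit, which also controls the deviation of $\rho$ in the supremum norm. The stationary solution is called *stable* if all small normalized perturbations exist for all times and decay exponentially. It is called *unstable* if arbitrarily small ones can leave a fixed neighbourhood. Our first result concerns the full nonlinear equation.

**(A)** *Let $a\ne0$ and $m<|\mathcal N|$. The stationary solution is stable if $\alpha<0$ and unstable if $\alpha>0$. For $-b<a<0$ we always have $\alpha<0$.*

To describe $\alpha$ for positive $a$, we need a few quantities of the model with $a=0$. For $m<\lceil1/b\rceil$, define its stationary rate $\lambda_0$ and probabilities $w_n$ by

$$\sum_{nb<1}F_n\big(\lambda_0(1-nb)\big)=m,\qquad w_n=\frac{F_n'\big(\lambda_0(1-nb)\big)}{C_0}\quad(nb<1),\tag{8}$$

where $C_0$ normalizes. Put

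$$\nu=\sum w_nn,\quad T=1-b\nu,\quad V=\sum w_n(n-\nu)^2,\quad W=\sum w_nn(1-nb)^2,\tag{9}$$

$$c_1=\frac{2\pi^2V}{\nu T^2},\qquad c_2=\frac{\pi^2W}{6\nu},\qquad\kappa=\sqrt{c_1c_2}.\tag{10}$$

These quantities are positive and continuous on $\mathcal P=\{(b,m):0\le b<1,\ 0<m<\lceil1/b\rceil\}$, where every $m>0$ is allowed at $b=0$. At $b=0$ the $w_n$ are Poisson weights with mean $m$, so that $c_1=2\pi^2$, $c_2=\pi^2/6$ and $\kappa=\pi^2/\sqrt3$.

With $b'=b+a(1-b)/2$, we introduce a quadratic form of determinant $\kappa^2$ and its minimum,

$$Q(k,p)=\frac{c_1}{a}(kb'-p)^2+c_2ak^2,\qquad\mu=\min_{(k,p)\in\mathbb Z^2\setminus\{0\}}Q(k,p).\tag{11}$$

Let $\mathcal K$ be any compact subset of $\mathcal P$. Our main results are the following.

**(B)** *Uniformly for $(b,m)\in\mathcal K$ and $0<a\le b$, as $a\to0$,*

$$\alpha=\frac{a\nu}{T}\,(1-\mu)+O(a^{3/2}).\tag{12}$$

**(C)** *Fix $c>0$. Let $(b,m)\in\mathcal K$ with $\kappa\ge1+c$, and let $k\ge1$ and $p$ be coprime. Suppose that $Q(k,p)=1$ and $|a\,\partial_aQ(k,p)|\ge c$ at some $a=a_0\in(0,b/4]$. If $a_0$ is below a bound depending only on $\mathcal K$ and $c$, there is a supercritical AHB at a point $a_H=a_0(1+O(\sqrt{a_0}))$, in the following sense.*

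*A pair of simple zeros of $\chi$ crosses the imaginary axis transversally at $\pm i\omega_H$, where $\omega_H=2\pi k+O(\sqrt{a_0})$, and all other zeros have negative real part. A branch of periodic solutions*

$$\lambda(t)=\bar\lambda-2\varepsilon\sin\omega t+O(\varepsilon^2)$$

*emerges from $(a,\omega)=(a_H,\omega_H)$. It lies on the side where the stationary solution is unstable, and $|a-a_H|/\varepsilon^2$ has a finite positive limit as $\varepsilon\to0$.*

By (A) and (B), the asynchronous state is unstable for $\mu<1$ and stable for $\mu>1$, apart from a margin $|\mu-1|=O(\sqrt a)$. In the coordinates $x=b'$ and $y=a\sqrt{c_2/c_1}$, the condition $Q(k,p)<1$ reads

$$\Big(x-\frac pk\Big)^2+y^2<\frac{y}{\kappa k^2}.\tag{13}$$

These discs are bounded by the Ford circles [12], with diameters divided by $\kappa$. They are disjoint for $\kappa>1$.

Hermite's bound for binary forms [13] states that $\mu\le2\kappa/\sqrt3$. If $\kappa<\sqrt3/2$, the state is therefore unstable for all small $a>0$. For every $b$ this happens close to the boundary of existence. Indeed, as $m\uparrow\lceil1/b\rceil$ we have $\lambda_0\to\infty$, the $w_n$ concentrate on the largest admissible $n$, and $V$ and $\kappa$ tend to zero.

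For larger $\kappa$, the outcome depends on the arithmetic of $b$. Put $d=k(kb-p)$, $h=c_1(1-b)$ and $c_3=(h^2+4\kappa^2)/(4c_1)$. Then

$$Q(k,p)=\frac{c_1d^2}{k^2a}+hd+c_3k^2a.\tag{14}$$

If $b=p/k$ is *rational*, then $d=0$ and $\alpha\sim a\nu/T$. The state is unstable for all small $a>0$, for every admissible mean degree.

If $b$ is irrational, the minimizing $k\ge1$ tends to infinity as $a\to0$. For given $(k,p)$, expression (14) is smallest at $a=\sqrt{c_1/c_3}\,|d|/k^2$. Together these facts give

$$\liminf_{a\to0}\mu=\liminf_{k\to\infty}\,\min_p\Big(\sqrt{h^2+4\kappa^2}\,|d|+hd\Big).\tag{15}$$

A number is *noble* if its continued fraction ends in ones, and then $\liminf|d|=1/\sqrt5$ [14]. At $b=0$ we have

$$\sqrt{h^2+4\kappa^2}-h=2\pi^2(2/\sqrt3-1)>3>\sqrt5.$$

For each $m$, every sufficiently small noble $b$ thus gives a stable state for all small $a>0$.

For *almost every* $b$ the partial quotients are unbounded, which is equivalent to $\liminf|d|=0$ [14]. Along a sequence of coprime pairs with $d\to0$, the equation $Q=1$ has two roots, $a_-\sim c_1d^2/k^2$ and $a_+\sim1/(c_3k^2)$. At these roots $a\,\partial_aQ$ tends to $-1$ and $+1$, respectively. Whenever $\kappa>1$, in particular for small $b$, statement (C) therefore yields infinitely many supercritical AHBs accumulating at $a=0$. The state changes its stability at each of them, and their frequencies are unbounded.

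Finally, the pair $(k,p)=(1,0)$ has $d=b$. For fixed $m$ and $b\to0$, its root $a_-$ gives a supercritical AHB locus

$$a_H=2\pi^2b^2\,(1+o(1)),\qquad\omega_H\to2\pi.\tag{16}$$

This is the kind of bifurcation reported in [8], where a single perturbation travels around the phase circle.

The other tongues have a simple interpretation. A jump of size $p/k$ maps a density pattern with $k$ equally spaced maxima onto itself, so the random number of excitations does not broaden such a pattern. The two terms in (11) measure the remaining broadening, caused by the detuning from $p/k$ and by the phase dependence of the jumps. This also suggests why the tongues were not seen in [8]. For the value $m=50$ used there, all tongues with $p\ge1$ have $k>50$. A first-order upwind scheme with 2000 cells damps such patterns at an artificial rate of about $2\pi^2k^2/2000>24$.

To summarize, we have reduced the population model to one equation for the firing rate and determined its stability diagram near $a=0$ for excitatory jumps of any size. Sparseness can stabilize asynchrony against an increasing PRC, but the stable region is interrupted by a resonance at every rational jump size. Under the conditions of (C), partially synchronous states emerge supercritically at the borders of these resonances, with a firing rate that oscillates about $k$ times per intrinsic period. Our results are local. We have not proved orbital stability of the periodic solutions, and we have not treated inhibition, avalanches or finite networks.

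&nbsp;

The remainder of the Letter contains the proofs. *We begin with (A)* and linearize (4). Replace the age $s$ by $\sigma=I(s)$ and the ages $su_j$ by $\sigma_j=I(su_j)$; this is the dilated time used in [3]. The measure $H_n\,ds\,du$ becomes $e^{-\sigma}d\sigma\,d\sigma_1\cdots d\sigma_n$, which does not depend on $\lambda$. The rate now enters only through the condition

$$\phi=1-L_n+\int_0^\sigma g^{j}\,\frac{d\sigma'}{\lambda}<1,$$

where $j$ counts the excitations more recent than the point of integration. For $\lambda=\bar\lambda+y$, the first-order change of $\phi$ is $-\bar\lambda^{-1}\int_0^sg^{j(s')}y(t-s')ds'$. At $\phi=1$, the unperturbed measure has the density $\bar\lambda(\bar\lambda A)^ne^{-\bar\lambda A}D^{-1}du$ with respect to $\phi$. The derivative of $\mathcal M$ is therefore

$$y\mapsto C\,E\int_0^Ag^{j(s)}y(t-s)\,ds.$$

Integrating between consecutive excitations shows that this map multiplies $e^{zt}$ by $C\chi(z)$. In particular, $\chi(0)=E\,L_n>0$.

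For normalized initial data, $\mathcal M=m$ is equivalent to $\mathcal G:=(\partial_t+1)(\mathcal M-m)=0$. The terms in (6) are

$$m\rho(1,t)=\sum_n\int_{U_n}\frac{H_n(A,u)}{D}\,du,\qquad m\int_{(1-b)/g}^1\rho\,d\phi=\sum_n\int_{U_n}\int_{A'}^AH_n\,ds\,du,\tag{17}$$

with $A'=\max\{L_{n+1},0\}/(gD)$. Thus $\mathcal G$ contains no derivative of $\lambda$ and is analytic in the supremum norm. The coefficient of $\lambda(t)$ equals $C>0$ at the stationary solution. Near that solution, $\mathcal G=0$ is a Volterra equation with one fixed delay, which can be solved by successive approximation. It has the form

$$y(t)=q\,y(t-1)+\int_0^1\beta(s)y(t-s)\,ds+f(t),\qquad f(t)=O\Big(\sup_{[t-1,t]}|y|^2\Big).\tag{18}$$

Here $q<1$ is the probability of $n=0$, and the Laplace transform of $\beta$ satisfies

$$1-qe^{-z}-\hat\beta(z)=(1+z)\chi(z).$$

The kernel $\beta$ is integrable because, for $a\neq0$ and $n\ge1$, the variables $A$ and $Au_j$ have densities.

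We use the Paley-Wiener theorem [15]: if $e_1\in L^1(0,\infty)$ and $1-\hat e_1$ has no zero in $\operatorname{Re}z\ge0$, then $1/(1-\hat e_1)=1+\hat e_2$ for some $e_2\in L^1(0,\infty)$. Take $r>\max\{\alpha,-1,\ln q\}$. Divide by $1-qe^{-z}$ using the geometric series, and apply the theorem with the weight $e^{-rt}$. On any interval $[0,t_1]$ this gives

$$\sup e^{-rt}|y|\le K\Big(\sup_{[-1,0]}|y|+\sup e^{-rt}|f|\Big),\tag{19}$$

with $K$ independent of $t_1$. If $\alpha<0$, choose $r<0$. For small data the quadratic term can then be absorbed on the left, which gives global existence and exponential decay.

If $\alpha>0$, choose a zero $z$ with $x=\operatorname{Re}z>\alpha/2$. Start from $y=\varepsilon\operatorname{Re}e^{zt}$ on $[-1,0]$, adding a constant $O(\varepsilon^2)$ to restore the normalization. Apply (19) with $r=2x$ to $y-\varepsilon\operatorname{Re}e^{zt}$. It shows that this difference is $O(\varepsilon^2e^{2xt})$ until $\varepsilon e^{xt}$ reaches a small constant independent of $\varepsilon$. This proves instability.

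For $a<0$, the identity $|a|\sum_{j\le n}g^{j-1}+g^n=1$ shows that $1-\Psi$ is the Laplace transform of a probability measure with a nonzero absolutely continuous part. Hence $\Psi$ has no zero in $\operatorname{Re}z\ge0$ other than $z=0$, where $\chi\neq0$. By the Riemann-Lebesgue lemma, $\chi$ has only finitely many zeros in $\operatorname{Re}z\ge\frac12\ln q$. Thus $\alpha<0$, and (A) is proved.

*We turn to (B).* From now on, constants depend only on $\mathcal K$ and on the fixed bounds that we name. The number of terms in (4) grows as $b\to0$, but $n\in\mathcal N$ implies $na\le nb<1$. Error terms for a given $n$ may contain a factor $K^n$. Such errors can be summed because $U_n$ has volume $1/n!$. An index with $L_n\le0<1-nb$ has $n\ge2$ and $1-nb=O(a)$, so its weight $w_n=O(a^2)$ is negligible.

From (3) we have $L_n=1-nb-abn(n-1)/2+O(a^2)$ and $1/D=1-a\sum_j(1-u_j)+O(a^2)$. Multiplying these gives

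$$A=1-nb'-a\eta+O(a^2),\qquad\eta=(1-nb)\sum_{j=1}^n\Big(\frac12-u_j\Big).\tag{20}$$

It follows that $\bar\lambda=\lambda_0+O(a)$ and $C=C_0+O(a)$. The weights defining $E$ differ by $O(a)$ from those of the expectation $E_0$, in which $n$ has the law $w_n$ and $u$ is uniform. In symmetric expressions we may treat the $u_j$ as independent and uniform on $[0,1]$. Given $n$, the variable $\eta$ then has mean zero and variance $n(1-nb)^2/12$.

We first locate all zeros $z=x+i\omega$ of $\chi$ with $x\ge-Ma$, for fixed $M$. By (7), the non-negative variable $e^{Ma}-\operatorname{Re}e^{-zA}$ has mean $O(a)$. The events $n=0$ and $n=1$ have probabilities bounded below. On the first we have $A=1$, which yields $x=O(a)$ and $\omega=2\pi k+O(\sqrt a)$ for some integer $k$.

On the second event, the law of $A$ is comparable to the uniform law on $[(1-b)/g,1-b]$. Let $A_*$ be the midpoint of this interval and $\psi=\omega a(1-b)/(2g)$. Averaging $1-\cos\omega A$ over the interval gives

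$$1-\cos(\omega A_*)\,\frac{\sin\psi}{\psi}=O(a).$$

Hence $\psi=O(\sqrt a)$ and $\omega(1-b)\in2\pi\mathbb Z+O(\sqrt a)$. For some integer $p$ we therefore have

$$k=O(a^{-1/2}),\qquad\delta:=kb'-p=O(\sqrt a),\qquad\zeta:=z-2\pi ik=O(\sqrt a).\tag{21}$$

The first two bounds say exactly that $Q(k,p)$ is bounded. Moreover $k\ne0$, because $\chi(0)$ is bounded below and $\chi'$ is bounded near 0.

Conversely, take any $k\ne0$, $p$ and $z$ satisfying (21). The middle term of (7) equals

$$a\sum_nw_n\,n\,\frac{1-e^{-z(1-nb)}}{z(1-nb)}+O(a^{3/2}).$$

The numerator is $O(\sqrt a)$, we have $|z|\ge1$, and for $n\ge1$ the weight $w_n$ contains a factor $1-nb$. The whole term is thus $O(a^{3/2})$. For the last term of (7), expansion (20) gives

$$e^{-zA}=e^{-X}+O(a^{3/2}),\qquad X=\zeta(1-nb)-2\pi i(n\delta+ka\eta)=O(\sqrt a).$$

Expanding $g^ne^{-X}$, we obtain

$$\Psi(z)=T\zeta-2\pi i\delta\nu-a\nu-\tfrac12E_0X^2+O(a^{3/2}).\tag{22}$$

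By Rouché's theorem, for every sufficiently large fixed $K$ and small $a$, the disc $|\zeta|\le K\sqrt a$ contains exactly one zero, which is simple. It satisfies $\zeta=2\pi i\delta\nu/T+O(a)$, and Cauchy's estimate gives $\Psi'=T+O(\sqrt a)$ there. At this zero,

$$X=2\pi i\big[\delta(\nu-n)/T-ka\eta\big]+O(a),$$

so that $-\frac12E_0X^2=a\nu Q(k,p)+O(a^{3/2})$. Inserting this into (22), we find

$$z_{k,p}=2\pi i\Big(k+\frac{\delta\nu}{T}\Big)+\frac{a\nu}{T}\big(1-Q(k,p)\big)+O(a^{3/2}).\tag{23}$$

Since $\mu\le2\kappa/\sqrt3$ and $Q(0,p)\ge c_1/a$ for $p\ne0$, a minimizer of $Q$ has $k\neq0$ and gives a zero with real part at least $-Ma$, for a suitable $M$. We have shown that all zeros in this half-plane are of the form (23). Taking the largest real part proves (B).

*It remains to prove (C).* We first show that (23) may be differentiated. Around a small real $a_*\le b/3$ at which $Q(k,p)$ is bounded, keep $\mathcal N$ fixed and let $a$ vary in the complex disc $|a-a_*|\le a_*/2$. Then $|D-1|\le e^{1/2}-1$, and $\bar\lambda$ continues analytically by Rouché's theorem. The derivation of (20), (22) and (23) is unchanged. Cauchy's estimate applied to the remainder in (23) gives, at real $a$,

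$$\partial_a\operatorname{Re}z_{k,p}=\frac\nu T\big(1-Q-a\,\partial_aQ\big)+O(\sqrt a).\tag{24}$$

Keeping $\mathcal N$ fixed does not affect first derivatives. A number $L_n$ can vanish only for $n\ge2$, and the corresponding terms in (4), (7) and (17) then vanish at least quadratically.

Equations (23) and (24) give the transversal crossing at $a_H=a_0(1+O(\sqrt{a_0}))$. At $a_0$, proper multiples of $(k,p)$ have $Q\ge4$. Any pair independent of $(k,p)$ satisfies

$$Q(k,p)\,Q(k',p')\ge\kappa^2(kp'-k'p)^2\ge(1+c)^2.$$

All other zeros therefore have negative real part at $a_H$.

We construct the periodic solutions by a Lyapunov-Schmidt reduction, the method also used in [7]. Write $\lambda=\ell+v'(\theta)$ with $\theta=\omega t$, where $\ell$ is constant and $v$ is $2\pi$-periodic with mean zero. Let $Y_r$ be the Banach algebra of periodic functions whose Fourier coefficients satisfy $\sum_j(1+|j|)^r|\hat\lambda_j|<\infty$. By (4)–(6) and (17), $\mathcal G$ is built from products, exponentials and integrals of translates of $\lambda$. It is therefore analytic in $\lambda$ on each $Y_r$. For $\lambda\in Y_{r+1}$, it is continuously differentiable in $(a,\omega)$ with values in $Y_r$.

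The linear part of $\mathcal G$ multiplies the $j$th harmonic by

$$C(1+ij\omega)\chi(ij\omega)=C\big(1-qe^{-ij\omega}-\hat\beta(ij\omega)\big).$$

At $(a_H,\omega_H)$ this vanishes only for $j=\pm1$. Since $q<1$ and $\hat\beta(ij\omega)\to0$ locally uniformly in the parameters, the other multipliers are bounded away from zero near $(a_H,\omega_H)$.

Prescribe the first harmonic of $v$ as $2\varepsilon\cos\theta$. The contraction principle then solves the equations for all other harmonics, in $Y_0$ and in $Y_1$, analytically in $\varepsilon$ and continuously in $(a,\omega)$. Because the solution lies in $Y_1$, taking difference quotients of the fixed-point equation shows that it is continuously differentiable in $(a,\omega)$ as an element of $Y_0$.

The remaining equation is the first harmonic of $\mathcal M=m$. It is odd in $\varepsilon$, by the symmetry $\theta\mapsto\theta+\pi$. After division by $C\varepsilon/\omega$ it reads

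$$\Psi(i\omega)+a\nu\,\Gamma(a,\omega)\,\varepsilon^2+O(\varepsilon^4)=0,\tag{25}$$

which defines $\Gamma$. By transversality, the real Jacobian of $\Psi(i\omega)$ with respect to $(a,\omega)$ is invertible. The implicit function theorem gives $a$ and $\omega$ as continuously differentiable functions of $\varepsilon^2$. Along this branch,

$$\operatorname{Re}z_{k,p}=a_H\nu\,\operatorname{Re}\frac{\Gamma(a_H,\omega_H)}{\Psi'(i\omega_H)}\;\varepsilon^2+o(\varepsilon^2).\tag{26}$$

The admissible range of $\varepsilon$, and the remainders in (25) and (26), may depend on the bifurcation point. Only the sign of the coefficient in (26) requires a uniform estimate.

To obtain it, set $a=a_H$ and $\omega=\omega_H$. By (23), $\omega=2\pi(k+\delta\nu/T)+O(a^{3/2})$ and $Q=1+O(\sqrt a)$. Let $\ell$ be complex with $|\ell-\bar\lambda|\le a$. Let $v$ be a complex trigonometric polynomial of degree at most two, with mean zero and coefficients of modulus at most one. We claim that

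$$\mathcal M[\ell+v']-\mathcal M[\ell]=\frac{C_0a\nu}{\omega}\Big[-Qv''-v-\frac{vv'}{\lambda_0}+\gamma v'^2+O(\sqrt a)\Big],\tag{27}$$

where $\gamma$ is real, bounded, and independent of $\ell$ and $v$.

In proving (27) we may drop terms of order $a^{3/2}/k$. Since $k=O(a^{-1/2})$, these include terms of order $a^2$, $a^{5/2}k$ and $a^3k^2$. Put $B=1-nb'$. By (20), we may replace the limit $A$ in (4) by $B-a\eta$. The result is symmetric in $u$, so $\int_{U_n}$ becomes $1/n!$ times the average $\langle\cdot\rangle$ over $[0,1]^n$. As $\partial_s^2H_n=O(k^2)$, Taylor's formula reduces the $n$th term of (4) to

$$F_n\big(I(B)\big)-\frac a{n!}\big\langle\eta H_n(B,u)\big\rangle+\frac{a^2}{2\,n!}\big\langle\eta^2\partial_sH_n(B,u)\big\rangle.\tag{28}$$

The time $B$ is close to a whole number of periods, because

$$\vartheta_n:=\omega B-2\pi(k-np)=2\pi\delta(\nu-n)/T+O(a^{3/2}).$$

For the first term of (28), we use

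$$I(B)=\ell B+\frac{v(\theta)-v(\theta-\vartheta_n)}\omega=\ell B+\frac{\vartheta_nv'-\frac12\vartheta_n^2v''}{\omega}+O(a^{3/2}/k)$$

and $F_n'(\ell B)=C_0w_n+O(a)$. We expand $F_n$ to second order and sum over $n$. The term proportional to $v'$ drops out, since $\sum w_n\vartheta_n=O(a^{3/2})$. What remains is

$$\sum_nF_n(\ell B)+\frac{C_0a\nu}\omega\Big[-\frac{c_1\delta^2}av''+\gamma v'^2\Big],\qquad\gamma=\frac{\sum_nF_n''(\lambda_0B)\,\vartheta_n^2}{2C_0a\nu\omega}.\tag{29}$$

This $\gamma$ is real and of order $1/k$.

For the second term of (28), the product form of (5) gives

$$\langle\eta H_n\rangle=n(1-nb)\,J\,I(B)^{n-1}\lambda(t-B)e^{-I(B)},$$

where an integration by parts shows that

$$J:=B\int_0^1\Big(\frac12-u\Big)\lambda(t-Bu)\,du=\frac{v(\theta)+v(\theta-\vartheta_n)}{2\omega}-\frac1{\omega^2B}\int_{\theta-\vartheta_n}^\theta v.$$

The factor $1/B$ is harmless: $B$ is bounded below for $n=1$, and $I(B)^{n-1}/B$ is bounded for $n\ge2$. We may thus replace $J$ by $v/\omega$. We also have $I(B)=\lambda_0(1-nb)+O(\sqrt a)$ and $\lambda(t-B)=\lambda_0+v'+O(\sqrt a)$. The second terms therefore sum to

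$$-\frac{C_0a\nu}{\omega}\,v\,\Big(1+\frac{v'}{\lambda_0}\Big).\tag{30}$$

For the third term of (28), expand $\eta^2$ into monomials. The average of each monomial against the product in (5) factorizes into integrals $s\int_0^1u^j\lambda(t-su)\,du$ with $j\le2$. Integration by parts shows that each of these equals $\ell s/(j+1)+O(1/k)$. Its derivative with respect to $s$ is $\lambda(t-s)-j\int_0^1u^j\lambda(t-su)\,du=O(1)$. Up to $O(1)$, only the derivative of the factor $\lambda(t-s)$ in (5) contributes, and

$$\big\langle\eta^2\partial_sH_n\big\rangle=-\omega v''(\theta-\vartheta_n)\,\frac{n(1-nb)^2}{12}\,(\ell B)^ne^{-\ell B}+O(1).$$

Up to negligible errors, the third terms thus sum to

$$-\frac{C_0a^2\omega W}{24}\,v''=-\frac{C_0a\nu}\omega\,c_2ak^2\,v''.\tag{31}$$

Adding (29)–(31) and subtracting the case $v=0$ proves (27).

The remainder in (27) is analytic in $(\ell-\bar\lambda)/a$ and in the coefficients of $v$. By Cauchy's estimate, its Taylor coefficients in these variables are also $O(\sqrt a)$. We now insert

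$$v=\varepsilon e^{i\theta}+\varepsilon^2v_2e^{2i\theta}+\text{c.c.},\qquad\ell=\bar\lambda+\varepsilon^2\ell_2,$$

as higher-order corrections do not affect $\Gamma$. The mean of the equation $\mathcal M=m$ gives $\chi(0)\ell_2=O(a)$, so $\ell_2$ contributes only $O(\sqrt a)$ to $\Gamma$. The second harmonic gives

$$3v_2=\gamma+i/\lambda_0+O(\sqrt a).$$

The terms of order $\varepsilon^3$ in the first harmonic give $\Gamma=(4\gamma-i/\lambda_0)v_2+O(\sqrt a)$. Hence $\Gamma$ is bounded, and

$$\operatorname{Re}\Gamma=\frac13\Big(\frac1{\lambda_0^2}+4\gamma^2\Big)+O(\sqrt a).\tag{32}$$

Since $\Psi'(i\omega_H)=T+O(\sqrt a)$, the coefficient in (26) is positive once $a_0$ is small. The periodic solutions therefore lie on the unstable side. Together with (24), equation (26) also shows that $|a-a_H|$ is asymptotically proportional to $\varepsilon^2$. This completes the proof of (C).
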